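# A Single Proof of Soundness and Completeness for the Hoare Logics of Nondeterministic Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Xu gave two Hoare logics for quantum while-programs with demonic choice, one for partial and one for total correctness, and showed that both are sound and relatively complete. Their proof builds two predicate-transformer calculi and treats the logics in turn. We give one short proof for both. Subtracting the identity from every assertion turns the partial-correctness system, rule by rule, into the total-correctness system on negative operators, where zero is always a ranking assertion. For the system that remains, soundness of the loop rule is a telescoping sum, and completeness follows by taking adjoints in the definition of the semantics. Neither calculus is needed.

## 1 Introduction

Nondeterministic choice lets a quantum program leave something unspecified, such as the position of an error or the identity of an oracle. A verification of such a program must hold however the choices are resolved.

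For deterministic programs, D'Hondt and Panangaden [2] took operators between $0$ and $I$ as predicates and obtained weakest preconditions from adjoint maps. Ying [9] built sound and relatively complete Hoare logics on this basis. Feng and Xu [3] extended these logics to demonic choice. In their setting a program denotes a set of super-operators, an assertion is a set of predicates, and termination is handled by a scheduler-dependent form of the ranking assertions of [4]. Their main result [3, Theorems 4.1 and 4.2] is that the systems for partial and for total correctness are both sound and relatively complete. Its proof defines transformers $wp$ and $wlp$ by recursion on programs, shows that they agree with the semantics, and then argues separately for each system by induction on loop approximants. We know of no other proof.

This paper proves the same result, for the same proof systems, directly from the definitions. There are three steps:

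- **A translation of derivations.** The map $M\mapsto M-I$ makes partial correctness an instance of total correctness, for provability as well as for truth. Only one theorem is then left to prove.
- **Soundness along a single run.** For a fixed scheduler the invariant gives a telescoping sum, and the ranking assertion bounds the remainder.
- **Completeness by adjoints.** The adjoint of each semantic clause has the shape of the corresponding rule. For loops, one shift identity supplies both the invariant equation and the ranking inequality.

The idea of using negative values to unify $wp$ and $wlp$ is due to Morgan and McIver [7], who also developed it for probabilistic demonic programs [6]. Here it is applied to the proof rules themselves. The other borrowed ideas are identified in Sec. 5.

Sec. 2 fixes notation and Sec. 3 recalls the programming language. Sec. 4 states the theorem and proves it. Sec. 5 compares the argument with earlier ones, and Sec. 6 concludes.

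## 2 Background on quantum computing

Let $\mathcal H$ be the state space of a fixed finite set of qubits. We write $A\sqsubseteq B$ when $B-A$ is positive. A *state* is a positive operator on $\mathcal H$ of trace at most $1$. A *predicate* is an operator $M$ with $0\sqsubseteq M\sqsubseteq I$. A decreasing sequence of predicates converges to its greatest lower bound.

A *super-operator* is a completely positive, trace-nonincreasing linear map $\mathcal E$ on the operators of $\mathcal H$. Its adjoint is defined by $\operatorname{tr}(M\,\mathcal E(\rho))=\operatorname{tr}(\mathcal E^\dagger(M)\,\rho)$. The adjoint is linear and monotone, and it satisfies $0\sqsubseteq\mathcal E^\dagger(I)\sqsubseteq I$. Taking adjoints reverses composition.

A projective measurement $\mathcal M=\{P_0,P_1\}$ gives two self-adjoint super-operators $\mathcal P^b(A)=P_bAP_b$, and $\mathcal P^0(I)+\mathcal P^1(I)=I$.

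**Notation conventions.** Operations apply to sets element by element, and a singleton is identified with its element. When the measurement is clear from the context, we put
$$\Theta_0\oplus\Theta_1=\{\mathcal P^0(M_0)+\mathcal P^1(M_1): M_0\in\Theta_0,\ M_1\in\Theta_1\}.$$

## 3 Nondeterministic quantum programs

The language and its semantics are those of [3].

### 3.1 Syntax

Programs are generated by
$$\begin{aligned}S::={}&\mathbf{skip}\mid\mathbf{abort}\mid\bar q:=0\mid\bar q\mathrel{*\!\!=}U\mid S_0;S_1\mid S_0\,\square\,S_1\\ &\mid\mathbf{if}\ \mathcal M[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}\mid\mathbf{while}\ \mathcal M[\bar q]\ \mathbf{do}\ S\ \mathbf{end},\end{aligned}$$
where $\bar q$ is a tuple of distinct qubits, and $U$ and $\mathcal M$ are a unitary and a measurement on $\bar q$. Throughout, $C$ abbreviates the conditional above and $L$ the loop with body $S$.

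### 3.2 Denotational semantics

A program $S$ denotes a nonempty set $[\![S]\!]$ of super-operators. We call $\mathbf{skip}$, $\bar q:=0$ and $\bar q\mathrel{*\!\!=}U$ the *basic* commands. A basic command $B$ denotes a single trace-preserving map $\mathcal E_B$, which sends $\rho$ to
$$\rho,\qquad \sum_i|0\rangle_{\bar q}\langle i|\,\rho\,|i\rangle_{\bar q}\langle0|,\qquad U_{\bar q}\,\rho\,U_{\bar q}^\dagger,$$
respectively. Further,
$$\begin{aligned}[\![\mathbf{abort}]\!]&=\{0\},& [\![S_0;S_1]\!]&=[\![S_1]\!]\circ[\![S_0]\!],\\ [\![S_0\,\square\,S_1]\!]&=[\![S_0]\!]\cup[\![S_1]\!],& [\![C]\!]&=[\![S_0]\!]\circ\mathcal P^0+[\![S_1]\!]\circ\mathcal P^1.\end{aligned}$$

A *scheduler* for $L$ is a sequence $\eta=(\eta_1,\eta_2,\dots)$ in $[\![S]\!]$. Let $\mathcal T_0^\eta$ be the identity map, and set
$$\mathcal T_{i+1}^\eta=\eta_{i+1}\circ\mathcal P^1\circ\mathcal T_i^\eta,\qquad \mathcal W_k^\eta=\sum_{i\ge k}\mathcal P^0\circ\mathcal T_i^\eta .$$
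These series converge to super-operators, because $\operatorname{tr}\mathcal P^0(\mathcal T_i^\eta(\rho))\le\operatorname{tr}\mathcal T_i^\eta(\rho)-\operatorname{tr}\mathcal T_{i+1}^\eta(\rho)$ for every state $\rho$. The loop denotes
$$[\![L]\!]=\{\mathcal W_0^\eta:\eta\text{ a scheduler}\}.$$

Write $\eta^{(n)}=(\eta_{n+1},\eta_{n+2},\dots)$ and $\eta'=\eta^{(1)}$. Since $\mathcal T_{i+1}^\eta=\mathcal T_i^{\eta'}\circ\eta_1\circ\mathcal P^1$, we have
$$\mathcal W_0^\eta=\mathcal P^0+\mathcal W_1^\eta,\qquad \mathcal W_{k+1}^\eta=\mathcal W_k^{\eta'}\circ\eta_1\circ\mathcal P^1. \tag{1}$$

## 4 Verification of nondeterministic quantum programs

### 4.1 Correctness formulas

An *assertion* is a nonempty set of predicates (see Remark 4.1 for the empty set). For any set $\Theta$ of hermitian operators, put
$$\Theta[\rho]=\inf_{M\in\Theta}\operatorname{tr}(M\rho).$$
Write $\Theta\sqsubseteq_{\inf}\Psi$ if $\Theta[\rho]\le\Psi[\rho]$ for all states $\rho$.

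**Definition 4.1.** We write $\models_{tot}\{\Theta\}\,S\,\{\Psi\}$ if
$$\Theta[\rho]\le\Psi[\mathcal E(\rho)]$$
for all states $\rho$ and all $\mathcal E\in[\![S]\!]$. We write $\models_{par}\{\Theta\}\,S\,\{\Psi\}$ if, for all such $\rho$ and $\mathcal E$,
$$\Theta[\rho]\le\Psi[\mathcal E(\rho)]+\operatorname{tr}\rho-\operatorname{tr}\mathcal E(\rho).$$

### 4.2 Proof systems

The system $\vdash_{par}$ of [3] has the following rules. The scheme (Basic) collects the axioms called (Skip), (Init) and (Unit) there.

$$\text{(Basic)}\ \ \{\mathcal E_B^\dagger(\Psi)\}\,B\,\{\Psi\}\qquad\qquad\text{(Abort)}\ \ \{I\}\,\mathbf{abort}\,\{0\}$$

$$\text{(Seq)}\ \frac{\{\Theta\}\,S_0\,\{\Theta'\}\quad\{\Theta'\}\,S_1\,\{\Psi\}}{\{\Theta\}\,S_0;S_1\,\{\Psi\}}\qquad\text{(NDet)}\ \frac{\{\Theta\}\,S_0\,\{\Psi\}\quad\{\Theta\}\,S_1\,\{\Psi\}}{\{\Theta\}\,S_0\,\square\,S_1\,\{\Psi\}}$$

$$\text{(Meas)}\ \frac{\{\Theta_0\}\,S_0\,\{\Psi\}\quad\{\Theta_1\}\,S_1\,\{\Psi\}}{\{\Theta_0\oplus\Theta_1\}\,C\,\{\Psi\}}\qquad\text{(While)}\ \frac{\{\Theta\}\,S\,\{\Psi\oplus\Theta\}}{\{\Psi\oplus\Theta\}\,L\,\{\Psi\}}$$

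$$\text{(Imp)}\ \frac{\Theta\sqsubseteq_{\inf}\Theta'\quad\{\Theta'\}\,S\,\{\Psi'\}\quad\Psi'\sqsubseteq_{\inf}\Psi}{\{\Theta\}\,S\,\{\Psi\}}\qquad\text{(Union)}\ \frac{\{\Theta_j\}\,S\,\{\Psi_j\}\ \text{ for all }j}{\{\bigcup_j\Theta_j\}\,S\,\{\bigcup_j\Psi_j\}}$$

**Definition 4.2.** A *$J$-ranking assertion* for $L$ is a family of predicates $R_k^\eta$, indexed by $k\ge0$ and by schedulers, such that for every $\eta$:

- **(R1)** $J\sqsubseteq_{\inf}R_0^\eta$;
- **(R2)** the sequence $(R_k^\eta)_k$ is decreasing, with greatest lower bound $0$;
- **(R3)** $\mathcal P^1\big(\eta_1^\dagger(R_k^{\eta'})\big)\sqsubseteq R_{k+1}^\eta$ for all $k$.

The system $\vdash_{tot}$ differs from $\vdash_{par}$ in two places. Its abort axiom is $\{0\}\,\mathbf{abort}\,\{0\}$. Its loop rule (WhileT) is (While) with the side condition that a $(\Psi\oplus\Theta)$-ranking assertion exists. Completeness is relative in the usual sense: every true side condition may be used.

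**Theorem 4.1** (Feng and Xu [3]). *For all programs $S$, all assertions $\Theta,\Psi$, and $*\in\{par,tot\}$,*
$$\vdash_*\{\Theta\}\,S\,\{\Psi\}\iff\ \models_*\{\Theta\}\,S\,\{\Psi\}.$$

### 4.3 Partial correctness as total correctness

For $c\in\{0,1\}$, a *$c$-assertion* is a nonempty set of operators $M$ with $-cI\sqsubseteq M\sqsubseteq(1-c)I$. The $c$-assertions are closed under unions. They are closed under $\oplus$ because $I\oplus I=I$, and under each $\mathcal E^\dagger$ because $0\sqsubseteq\mathcal E^\dagger(I)\sqsubseteq I$.

Let $\vdash_c$ be the total-correctness system applied to $c$-assertions, with abort axiom $\{0\}\,\mathbf{abort}\,\{-cI\}$. Ranking assertions still consist of ordinary predicates, and $\models_{tot}$ is defined by the same inequality as before. Thus $\vdash_0$ is $\vdash_{tot}$. The next lemma says that $\vdash_1$ is a translate of $\vdash_{par}$.

**Lemma 4.1.** *For all assertions $\Theta$ and $\Psi$:*

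1. $\models_{par}\{\Theta\}\,S\,\{\Psi\}$ *iff* $\models_{tot}\{\Theta-I\}\,S\,\{\Psi-I\}$;
2. $\vdash_{par}\{\Theta\}\,S\,\{\Psi\}$ *iff* $\vdash_1\{\Theta-I\}\,S\,\{\Psi-I\}$.

*Proof.* We have $(\Theta-I)[\rho]=\Theta[\rho]-\operatorname{tr}\rho$. This gives clause 1. It also shows that the bijection $\Theta\mapsto\Theta-I$, from assertions to $1$-assertions, preserves and reflects $\sqsubseteq_{\inf}$.

The bijection commutes with unions. It commutes with $\mathcal E_B^\dagger$ and with $\oplus$, by linearity and the equations $\mathcal E_B^\dagger(I)=I$ and $I\oplus I=I$. It sends (Abort) to $\{0\}\,\mathbf{abort}\,\{-I\}$. Finally, every $1$-assertion $J$ satisfies $J\sqsubseteq_{\inf}0$, so $R_k^\eta=0$ is a $J$-ranking assertion and the side condition of (WhileT) always holds in $\vdash_1$. Hence the rule instances of the two systems correspond exactly, and clause 2 follows. ∎

Theorem 4.1 is therefore a consequence of the following statement, with $c=0$ for total and $c=1$ for partial correctness.

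**Theorem 4.2.** *For all $c$-assertions $\Theta$ and $\Psi$,*
$$\vdash_c\{\Theta\}\,S\,\{\Psi\}\iff\ \models_{tot}\{\Theta\}\,S\,\{\Psi\}.$$

The next two subsections prove it, without distinguishing the two values of $c$.

### 4.4 Soundness

We check that each rule preserves $\models_{tot}$. (Basic) holds with equality by the definition of the adjoint, and the abort axiom reads $0\le0$. Rules (Seq) and (Imp) chain inequalities. Rule (NDet) holds because $[\![S_0\,\square\,S_1]\!]$ is the union of the two denotations. Rule (Union) holds because $(\bigcup_j\Theta_j)[\rho]=\inf_j\Theta_j[\rho]$.

For the other two rules, fix a state $\rho$ and $N\in\Psi$. It suffices to bound the value of the precondition at $\rho$ by $\operatorname{tr}(N\mathcal E(\rho))$ for each $\mathcal E$ in the denotation. The two operands of $\oplus$ are chosen independently, so for every state $\sigma$,
$$(\Theta_0\oplus\Theta_1)[\sigma]=\Theta_0[\mathcal P^0(\sigma)]+\Theta_1[\mathcal P^1(\sigma)]. \tag{2}$$

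**(Meas).** Let $\mathcal E=\mathcal E_0\circ\mathcal P^0+\mathcal E_1\circ\mathcal P^1$ with $\mathcal E_b\in[\![S_b]\!]$. The premises give $\Theta_b[\mathcal P^b(\rho)]\le\operatorname{tr}\big(N\,\mathcal E_b(\mathcal P^b(\rho))\big)$ for $b=0,1$. Add these inequalities and use (2).

**(WhileT).** Let $J=\Psi\oplus\Theta$. Fix a scheduler $\eta$ and put $\rho_i=\mathcal T_i^\eta(\rho)$, so that $\rho_{i+1}=\eta_{i+1}(\mathcal P^1(\rho_i))$. By (2) and the premise,
$$J[\rho_i]=\Psi[\mathcal P^0(\rho_i)]+\Theta[\mathcal P^1(\rho_i)]\le\operatorname{tr}(N\mathcal P^0(\rho_i))+J[\rho_{i+1}].$$
Telescoping gives
$$J[\rho]\le\sum_{i<n}\operatorname{tr}(N\mathcal P^0(\rho_i))+J[\rho_n]. \tag{3}$$
To bound the remainder, apply (R1) to $\eta^{(n)}$, and then (R3) to $\eta^{(n-1)},\dots,\eta^{(0)}$:
$$J[\rho_n]\le\operatorname{tr}\big(R_0^{\eta^{(n)}}\rho_n\big)\le\operatorname{tr}\big(R_1^{\eta^{(n-1)}}\rho_{n-1}\big)\le\dots\le\operatorname{tr}\big(R_n^{\eta}\rho\big).$$
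The last term tends to $0$ by (R2). Letting $n\to\infty$ in (3) yields $J[\rho]\le\operatorname{tr}(N\,\mathcal W_0^\eta(\rho))$, as required. ∎

### 4.5 Completeness

For a program $S$ and a $c$-assertion $\Psi$, consider the $c$-assertion
$$S^\dagger\Psi=\{\mathcal E^\dagger(N):\mathcal E\in[\![S]\!],\ N\in\Psi\}.$$
Its value at $\rho$ is $\inf_{\mathcal E}\Psi[\mathcal E(\rho)]$, so $\models_{tot}\{\Theta\}\,S\,\{\Psi\}$ says exactly that $\Theta\sqsubseteq_{\inf}S^\dagger\Psi$. By (Imp), it is enough to prove
$$\vdash_c\{S^\dagger\Psi\}\,S\,\{\Psi\}\quad\text{for every $c$-assertion }\Psi.$$
We use induction on $S$. Since $S^\dagger\Psi=\bigcup_{N\in\Psi}S^\dagger N$, rule (Union) lets us take $\Psi=\{N\}$ in each case. The induction hypothesis remains available for all postconditions.

- **Basic commands.** The claim is the axiom (Basic).
- **Abort.** Here $\mathbf{abort}^\dagger N=0$ and $-cI\sqsubseteq N$. Use the abort axiom and (Imp).
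- **Sequence.** Here $(S_0;S_1)^\dagger N=S_0^\dagger(S_1^\dagger N)$. Use the induction hypothesis and (Seq).
- **Choice.** The set $(S_0\,\square\,S_1)^\dagger N$ contains each $S_b^\dagger N$, so it lies below both in $\sqsubseteq_{\inf}$. Use the induction hypothesis, (Imp) and (NDet).
- **Conditional.** Here $C^\dagger N=S_0^\dagger N\oplus S_1^\dagger N$. Use the induction hypothesis and (Meas).

For the **loop** $L$ with body $S$, let $J=L^\dagger N$. Taking adjoints in (1) gives
$$(\mathcal W_0^\eta)^\dagger(N)=\mathcal P^0(N)+\mathcal P^1\Big(\eta_1^\dagger\big((\mathcal W_0^{\eta'})^\dagger(N)\big)\Big).$$
As $\eta$ varies, $\eta_1$ and $\eta'$ range independently over $[\![S]\!]$ and over all schedulers. Hence $J=N\oplus S^\dagger J$. The induction hypothesis gives $\vdash_c\{S^\dagger J\}\,S\,\{J\}$, which is the premise of (WhileT) with $\Theta=S^\dagger J$.

For the side condition, take the predicates $R_k^\eta=(\mathcal W_k^\eta)^\dagger(I)$. Condition (R1) holds because $J$ contains $(\mathcal W_0^\eta)^\dagger(N)$, and $N\sqsubseteq I$. Condition (R2) holds because the $R_k^\eta$ are the tails of a convergent series of positive operators. Condition (R3) holds with equality, by the adjoint of the second identity in (1).

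So (WhileT) gives $\vdash_c\{J\}\,L\,\{N\}$. This completes the proof of Theorem 4.2, and hence of Theorem 4.1. ∎

**Remark 4.1 (The empty assertion).** Nonemptiness is not stated in [3], but it is necessary for partial correctness. With $\inf\emptyset=+\infty$, the axiom $\{\emptyset\}\,\mathbf{skip}\,\{\emptyset\}$, the equation $0\oplus\emptyset=\emptyset$, (While) and (Imp) would derive
$$\{I\}\ \mathbf{while}\ \mathcal M[\bar q]\ \mathbf{do}\ \mathbf{skip}\ \mathbf{end}\ \{0\}.$$
This formula is false whenever $P_0\ne0$. In our argument, nonemptiness is needed only for the claim $J\sqsubseteq_{\inf}0$ in Lemma 4.1. For total correctness the proof also covers the empty assertion, with $\inf\emptyset=+\infty$ and (Union) allowed on the empty family.

## 5 Related proofs

**What is removed.** The table compares the argument with that of [3].

| Task | Proof in [3] | Proof above |
|---|---|---|
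| Cover both logics | Two soundness and two completeness arguments | One of each, by Lemma 4.1 |
| Obtain preconditions | Recursive $wp$ and $wlp$, with scheduler-indexed approximants (Fig. 5) | The set $S^\dagger\Psi$ |
| Relate them to the semantics | Structural induction, with inner inductions on approximants (Lemma A.1) | The definition of the adjoint |
| Justify the loop rules | An induction on approximants for each rule, using monotonicity of the transformers (Appendix B) | The telescoping sum (3) |
| Verify (R1) | A further induction on approximants (Appendix B.2) | $N\sqsubseteq I$ |

**What is kept.** Deriving a weakest precondition and then applying the consequence rule is the standard route to relative completeness, in the tradition of Cook [1], and is the route of [9] and [3]. The reduction to a single postcondition by (Union), the loop invariant, and the ranking assertion made of termination tails all come from [3]. Eq. (1) is a version, for tails, of the loop unfolding in [3, Lemma 3.2].

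Describing preconditions by adjoints goes back to [2]. For sets of super-operators this description is a conclusion of [3, Lemma A.1], and element-wise adjoints are also used in Feng and Zhou's language-independent study of refinement [5]. Telescoping along a fixed policy is a standard device for Markov decision processes [8]. The proof above does not invoke any of these results.

## 6 Conclusion

The two logics of Feng and Xu are one logic, read on the operator intervals $[0,I]$ and $[-I,0]$. On the second interval the termination condition holds for free, which accounts for the difference between the two loop rules. Soundness and relative completeness then follow from a telescoping sum and the adjoints of the semantic clauses. It would be interesting to know whether the same translation shortens the completeness proofs for recursive or distributed quantum programs.
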